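\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\M}{\mathscr M}
\newcommand{\Phihat}{\widehat\Phi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt}
\title[Subnormality preservers at level two]{Complete preservation of subnormality\\ is decided at the second matrix level}
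\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Pietrzycki and Stochel proved a Stinespring-type theorem for bounded linear
maps on $C^*$-algebras whose amplifications all send normal elements to
subnormal operators. We show that the second amplification suffices and that
boundedness is automatic. In fact, if the image of every normal $2\times2$
matrix and the square of that image are hyponormal, then the map is a weighted
$*$-homomorphism. Neither the matrix level nor either hyponormality condition
can be dropped. We also characterize the maps that completely preserve
$k$-hyponormality, for every finite $k$, and show that for these classes no
fixed matrix level suffices.
\end{abstract}
\maketitle

\section{Introduction}

A linear map $\Phi$ from a $C^*$-algebra $\A$ into $\B(\Hh)$ acts on matrices
by $\Phi^{(n)}([a_{ij}])=[\Phi(a_{ij})]$. It \emph{completely preserves} a
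class of operators if each amplification $\Phi^{(n)}$ preserves that class.
For the class of positive operators, these maps are described by Stinespring's
theorem \cite{Stinespring}.

Pietrzycki and Stochel recently found the analogue for subnormal operators.
When $\Phi$ is bounded, let $\Phihat\colon\A^{**}\to\B(\Hh)$ be its weak-$*$
continuous extension, and call $H=\Phihat(1)$ the \emph{weight} of $\Phi$.

\begin{theorem}[{\cite[Theorem~2.1 and Proposition~5.3]{PS}}]\label{thm:PS}
For a bounded linear map $\Phi\colon\A\to\B(\Hh)$ with weight $H$, the
following are equivalent:
\begin{enumerate}
\item every $\Phi^{(n)}$ sends normal elements to subnormal operators;
\item $\Phi$ completely preserves subnormality;
\item $H$ is subnormal and, if $N\in\B(\Kk)$ is its minimal normal extension,
there is a $*$-homomorphism $\rho\colon\A\to\B(\Kk)$ with
\begin{equation}\label{eq:model}
N\rho(a)=\rho(a)N,\qquad N\rho(a)\xi=\Phi(a)\xi\qquad(a\in\A,\ \xi\in\Hh).
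\end{equation}
\end{enumerate}
For unital $\A$, these conditions hold exactly when $H$ is subnormal and
\begin{equation}\label{eq:identities}
\Phi(a)\Phi(b)=H\Phi(ab)=\Phi(ab)H,\qquad
\Phi(a)^*\Phi(b)=H^*\Phi(a^*b)
\end{equation}
for all $a,b\in\A$.
\end{theorem}

We call a bounded map satisfying \eqref{eq:identities} a \emph{weighted
$*$-homomorphism}. Identities of this kind are familiar from the theory of maps
preserving zero products or orthogonality; see Wolff \cite{Wolff}, Winter and
Zacharias \cite{WZ}, and Gardella and Thiel \cite{GT}.

A basic question about a complete preserver problem is how many matrix levels
must be tested. For positivity no fixed level is enough, by Choi's examples
\cite{Choi}. For orthogonality, Garc\'es \cite{Garces} showed that the second
level is enough. The proof of Theorem~\ref{thm:PS} uses matrices of unbounded
size: the test in \cite[Theorem~5.2]{PS} bounds the norm of a product by a
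quantity of order $n^{-1/2}$ at level $n$, and then lets $n\to\infty$.
Boundedness of $\Phi$ is shown there to be automatic when $\A$ is unital, and
is assumed otherwise.

We determine the exact level for subnormality. We do the same for the classes
of $k$-hyponormal operators \cite{Athavale,CMX}, which interpolate between the
hyponormal operators ($k=1$) and the subnormal ones ($k=\infty$).

\section{Main results}

Throughout, $\A$ is an arbitrary $C^*$-algebra, and linear maps are not assumed
to be continuous. The first theorem recovers the algebraic structure of a map
from a small part of the subnormality hypothesis.

\begin{theorem}\label{thm:rigidity}
Let $\Phi\colon\A\to\B(\Hh)$ be a linear map such that
\begin{equation}\label{eq:test}
\Phi^{(2)}(x)\text{ and }\Phi^{(2)}(x)^2\text{ are hyponormal for every normal }
x\in M_2(\A).
\end{equation}
Then $\Phi$ is bounded, $\Phi$ and $\Phihat$ are weighted $*$-homomorphisms,
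and $\|\Phi\|_{\mathrm{cb}}=\|\Phi\|=\|H\|$.
\end{theorem}

Condition \eqref{eq:test} holds whenever $\Phi^{(2)}$ sends normal elements to
$2$-hyponormal operators. This leads to the optimal form of
Theorem~\ref{thm:PS}.

\begin{theorem}\label{thm:main}
For a linear map $\Phi\colon\A\to\B(\Hh)$, the following are equivalent:
\begin{enumerate}
\item $\Phi^{(2)}$ sends normal elements to subnormal operators;
\item $\Phi$ satisfies \eqref{eq:test} and its weight is subnormal;
\item $\Phi$ completely preserves subnormality;
\item $\Phi$ is bounded, its weight is subnormal, and \eqref{eq:model} holds
for the minimal normal extension $N\in\B(\Kk)$ of the weight and some
$*$-homomorphism $\rho\colon\A\to\B(\Kk)$.
\end{enumerate}
\end{theorem}

The weight in (ii) exists by Theorem~\ref{thm:rigidity}. Thus, beyond
\eqref{eq:test}, subnormality has to be checked for one operator only.

The representation theorem extends to $k$-hyponormality for $k\geq2$.

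\begin{theorem}\label{thm:k}
Let $2\leq k<\infty$. For a linear map $\Phi\colon\A\to\B(\Hh)$, the following
are equivalent:
\begin{enumerate}
\item every $\Phi^{(n)}$ sends normal elements to $k$-hyponormal operators;
\item $\Phi$ completely preserves $k$-hyponormality;
\item there are a Hilbert space $\Kk\supseteq\Hh$, a $*$-homomorphism
$\rho\colon\A\to\B(\Kk)$, and a $k$-hyponormal operator $R\in\B(\Kk)$ commuting
with $\rho(\A)$ such that $\Phi(a)\xi=R\rho(a)\xi$ for $a\in\A$ and $\xi\in\Hh$.
\end{enumerate}
\end{theorem}

For $k=1$ the answer has a different form.

\begin{theorem}\label{thm:one}
For a linear map $\Phi\colon\A\to\B(\Hh)$, the following are equivalent:
\begin{enumerate}
\item every $\Phi^{(n)}$ sends normal elements to hyponormal operators;
\item $\Phi$ completely preserves hyponormality;
\item there is a completely positive map $\Lambda\colon\A\to\B(\Hh)$ such that,
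for all $n\geq1$ and $x\in M_n(\A)$,
\[
\Phi^{(n)}(x)\Phi^{(n)}(x)^*\leq\Lambda^{(n)}(xx^*),\qquad
\Lambda^{(n)}(x^*x)\leq\Phi^{(n)}(x)^*\Phi^{(n)}(x).
\]
\end{enumerate}
\end{theorem}

The hypotheses of these theorems are sharp in the following sense.

\begin{proposition}\label{prop:sharp}
There are linear maps with each of the following properties.
\begin{enumerate}
\item $\Phi\colon\C^2\to\C$ preserves subnormality but is not a weighted
$*$-homomorphism.
\item $\Phi\colon\C^2\to M_2(\C)$ satisfies $\Phi^{(n)}(x)^2=0$ for all $n$ and
$x$ but is not a weighted $*$-homomorphism.
\item $\Phi\colon\C^2\to\B(\Hh)$ completely preserves hyponormality and has
subnormal weight but is not a weighted $*$-homomorphism.
\item For any prescribed finite $n,k\geq1$ and a suitable $d$, the map
$\Phi\colon\C^d\to\B(\Hh)$ is such that $\Phi^{(n)}$ sends normal elements to
$k$-hyponormal operators, while $\Phi^{(d+1)}$ sends some self-adjoint element
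to an operator that is not hyponormal.
\end{enumerate}
\end{proposition}

To summarize, fix $1\leq n<\infty$ and $1\leq k\leq\infty$, and consider the
condition that $\Phi^{(n)}$ sends normal elements to $k$-hyponormal operators.
It forces every such $\Phi$ to be a weighted $*$-homomorphism if and only if
$n\geq2$ and $k\geq2$. It forces complete preservation of $k$-hyponormality if
and only if $n\geq2$ and $k=\infty$.

\subsection*{AI Disclosure}
This manuscript was written by an AI system.

\section{Prerequisites}

\subsection{Notation}
Hilbert spaces are complex, and inner products are conjugate-linear in the
first variable. We write $P_{\Ee}$ for the orthogonal projection onto a closed
subspace $\Ee$, and $E_{ij}$ for matrix units. A $*$-homomorphism may be
degenerate. We use repeatedly that a self-adjoint element of a von Neumann
algebra is a norm limit of self-adjoint elements with finite spectrum. In
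particular, such an algebra is the closed linear span of its projections.

\subsection{Moment conditions}
An element $x$ of a $C^*$-algebra is \emph{$k$-hyponormal} if
$[x^{*j}x^i-x^ix^{*j}]_{i,j=1}^k\geq0$. This property is preserved by
$*$-homomorphisms. The diagonal entries show that $x$ and $x^2$ are hyponormal
when $k\geq2$. By a Schur complement, $T\in\B(\Hh)$ is $k$-hyponormal if and
only if the matrix $\mathcal B_k(T)=[T^{*j}T^i]_{i,j=0}^k$ is positive, that is,
\begin{equation}\label{eq:form}
Q_T(\xi_0,\ldots,\xi_k):=\sum_{i,j=0}^k\langle T^j\xi_i,T^i\xi_j\rangle\geq0
\qquad(\xi_0,\ldots,\xi_k\in\Hh).
\end{equation}
Hence $k$-hyponormality passes to restrictions to invariant subspaces. By the
Bram--Halmos criterion \cite{Bram}, subnormality is the same as
$k$-hyponormality for all finite $k$.

\begin{lemma}\label{lem:product}
If $R,X\in\B(\Kk)$ are $k$-hyponormal and $R$ commutes with $X$ and $X^*$, then
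$RX$ is $k$-hyponormal.
\end{lemma}
\begin{proof}
On $\C^{k+1}\otimes\C^{k+1}\otimes\Kk$, let $\mathcal B_k(R)$ act on the first
and third factors, and $\mathcal B_k(X)$ on the second and third. These
positive operators commute, so their product is positive. Its compression to
$\operatorname{span}\{e_i\otimes e_i\}\otimes\Kk$ is $\mathcal B_k(RX)$.
\end{proof}

\subsection{Weighted $*$-homomorphisms}
The next lemma is contained in the proof of \cite[Lemma~5.4]{PS}.

\begin{lemma}\label{lem:pi}
Let $\M$ be a unital $C^*$-algebra, let $\Psi\colon\M\to\B(\Hh)$ be a weighted
$*$-homomorphism with weight $H$, and put
$\Ee=\overline{\operatorname{span}}\,\Psi(\M)\Hh$. There is a unital
$*$-representation $\pi$ of $\M$ on $\Ee$ that commutes with $H|_{\Ee}$ and
satisfies $\Psi(a)=\pi(a)H$ for all $a\in\M$.
\end{lemma}
\begin{proof}
By the second identity in \eqref{eq:identities}, the assignment
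$\Psi(b)\xi\mapsto\Psi(ub)\xi$ preserves inner products when $u$ is unitary.
Unitaries span $\M$, so $\pi(a)\Psi(b)\xi=\Psi(ab)\xi$ defines a unital
homomorphism into $\B(\Ee)$. It preserves adjoints because it sends unitaries
to unitaries. Finally,
$H\pi(a)\Psi(b)=\Psi(ab)H=\pi(a)H\Psi(b)$ by the first identity.
\end{proof}

\section{Automatic boundedness and passage to the bidual}

We use a theorem of Cuntz \cite[Theorem~1.3]{Cuntz}: a linear map from a
$C^*$-algebra to a Banach space is bounded provided it is bounded on each
$C^*$-subalgebra generated by one self-adjoint element. The test matrix below
is a nonunital version of the one in \cite[Lemma~4.1]{PS}.

\begin{lemma}\label{lem:bounded}
If $\Phi\colon\A\to\B(\Hh)$ is linear and $\Phi^{(2)}$ sends normal elements to
hyponormal operators, then $\Phi$ is bounded.
\end{lemma}
\begin{proof}
By Cuntz's theorem we may assume that $\A$ is commutative. Let $0\leq g\leq f$
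in $\A$, and put $b_\pm=g\pm i(f^2-g^2)^{1/2}$. Since $|b_\pm|=f$, the matrices
$\left(\begin{smallmatrix}0&b_\pm\\ f&0\end{smallmatrix}\right)$ are normal.
The upper left entries of the self-commutators of their images give
$\Phi(b_\pm)\Phi(b_\pm)^*\leq\Phi(f)^*\Phi(f)$. As $2g=b_++b_-$, we obtain
$\|\Phi(g)\|\leq\|\Phi(f)\|$.

If $\Phi$ were unbounded, there would be $g_j\geq0$ with $\|g_j\|\leq2^{-j}$
and $\|\Phi(g_j)\|\geq j$. Then $f=\sum_jg_j$ would satisfy $\|\Phi(f)\|\geq j$
for all $j$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:bidual}
Let $\Phi\colon\A\to\B(\Hh)$ be bounded, and let $1\leq k\leq\infty$. If
$\Phi^{(n)}$ sends normal elements to $k$-hyponormal operators, then so does
$\Phihat^{(n)}$. If $\Phi$ satisfies \eqref{eq:test}, then so does $\Phihat$.
\end{lemma}
\begin{proof}
We argue as in \cite[Proposition~4.2]{PS}. By \cite[Lemma~3.4]{PS}, a normal
contraction $x\in M_n(\A^{**})$ is the $\sigma$-strong-$*$ limit of normal
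contractions $x_\alpha\in M_n(\A)$. By \cite[Lemma~3.3]{PS}, the weak-$*$
continuous extension of a bounded map is $\sigma$-strong-$*$ continuous on
bounded sets. Thus the bounded net $\Phi^{(n)}(x_\alpha)$ converges
strongly-$*$ to $\Phihat^{(n)}(x)$. Each of the conditions in question is
homogeneous and consists of polynomial inequalities in an operator and its
adjoint, so it passes to the limit.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rigidity} and~\ref{thm:main}}

The main step is an inequality between two products of operators. It comes
from a small off-diagonal perturbation of $S\oplus0$, tested on vectors whose
second coordinate is large.

\begin{lemma}\label{lem:key}
Let $S,B,C\in\B(\Hh)$ be contractions, with $S$ hyponormal. Suppose that the
square of
\[
Z=\begin{pmatrix}S&\varepsilon\omega B\\ \varepsilon C&0\end{pmatrix}
\]
is hyponormal for all $\varepsilon>0$ and $\omega=\pm1$. Then
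\[
\|CS\|^2+\|CS\|^6\leq\|SB\|^2.
\]
\end{lemma}
\begin{proof}
Fix $\eta\in\Hh$ with $\|\eta\|\leq1$, and put $\zeta=S^*C^*\eta$. We have
\[
Z^2=\begin{pmatrix}S^2+\varepsilon^2\omega BC&\varepsilon\omega SB\\
\varepsilon CS&\varepsilon^2\omega CB\end{pmatrix}.
\]
Apply $\|Z^{*2}w\|\leq\|Z^2w\|$ to $w=(\xi,\varepsilon^{-1}\eta)$ and let
$\varepsilon\to0$. This gives
\[
\|S^{*2}\xi+\zeta\|^2\leq\|S^2\xi+\omega SB\eta\|^2\qquad(\xi\in\Hh).
\]
The left side does not depend on $\omega$. Averaging over the two signs, we get
\[
\|\zeta\|^2+2\re\langle\xi,S^2\zeta\rangle
\leq\|S^2\xi\|^2+\|SB\eta\|^2\leq\|\xi\|^2+\|SB\|^2.
\]
The choice $\xi=S^2\zeta$ yields
\begin{equation}\label{eq:gain}
\|\zeta\|^2+\|S^2\zeta\|^2\leq\|SB\|^2.
\end{equation}
Now $\|\zeta\|^2=\langle S\zeta,C^*\eta\rangle\leq\|S\zeta\|$. Since $S$ is
hyponormal,
\[
\|\zeta\|^4\leq\|S\zeta\|^2\leq\|S^*S\zeta\|\,\|\zeta\|
\leq\|S^2\zeta\|\,\|\zeta\|.
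\]
Hence $\|S^2\zeta\|\geq\|\zeta\|^3$. Insert this in \eqref{eq:gain} and take
the supremum over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Lemmas~\ref{lem:bounded} and~\ref{lem:bidual}, $\Phi$ is bounded and
$\Psi=\Phihat$ satisfies \eqref{eq:test} on $\M=\A^{**}$. After scaling we may
assume that $\|\Psi\|\leq1$.

Let $f\in\M$ be a projection and $a\in\M$ a contraction with $fa=0$. The
operator $\Psi(f)$ is hyponormal because $\diag(f,0)$ is normal. For
$\varepsilon>0$ and $\omega=\pm1$, the matrix
\[
\begin{pmatrix}f&0\\0&0\end{pmatrix}
+\varepsilon\begin{pmatrix}0&\omega a\\a^*&0\end{pmatrix}
\]
is normal. Indeed, each summand is self-adjoint or skew-adjoint, and their
product in either order is zero. Lemma~\ref{lem:key} therefore gives
\begin{equation}\label{eq:key}
\|\Psi(a^*)\Psi(f)\|^2+\|\Psi(a^*)\Psi(f)\|^6\leq\|\Psi(f)\Psi(a)\|^2.
\end{equation}
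We shall twice use the fact that, for $\alpha,\beta\geq0$,
\begin{equation}\label{eq:loop}
\alpha^2+\alpha^6\leq\beta^2\ \text{ and }\ \beta^2+\beta^6\leq\alpha^2
\quad\Longrightarrow\quad\alpha=\beta=0.
\end{equation}

\emph{Step 1: orthogonal projections.}
If $e,f\in\M$ are projections with $ef=0$, apply \eqref{eq:key} with $a=e$, and
again with $e$ and $f$ interchanged. By \eqref{eq:loop},
\begin{equation}\label{eq:proj}
\Psi(e)\Psi(f)=\Psi(f)\Psi(e)=0.
\end{equation}
In particular, $H\Psi(e)=\Psi(e)^2=\Psi(e)H$ for each projection $e$. It
follows that $H$ commutes with $\Psi(\M)$. It also follows that
$\Psi(h)^2=H\Psi(h^2)$ for self-adjoint $h$ with finite spectrum, and then for
all self-adjoint $h$. Polarization gives
\begin{equation}\label{eq:jordan}
\Psi(a)\Psi(b)+\Psi(b)\Psi(a)=H\Psi(ab+ba)\qquad(a,b\in\M).
\end{equation}

\emph{Step 2: off-diagonal corners.}
Let $e,f$ be projections with $e+f=1$, and let $a\in e\M f$ be a contraction.
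Then $af+fa=a$, so \eqref{eq:jordan} gives
\[
\Psi(f)\Psi(a)=\Psi(a)\bigl(H-\Psi(f)\bigr)=\Psi(a)\Psi(e).
\]
Likewise, $\Psi(e)\Psi(a^*)=\Psi(a^*)\Psi(f)$. Put
\[
\alpha=\|\Psi(a^*)\Psi(f)\|=\|\Psi(e)\Psi(a^*)\|,\qquad
\beta=\|\Psi(f)\Psi(a)\|=\|\Psi(a)\Psi(e)\|.
\]
Since $fa=0$ and $ea^*=0$, inequality \eqref{eq:key} applies to the pairs
$(f,a)$ and $(e,a^*)$. This gives both hypotheses of \eqref{eq:loop}, so
$\Psi(f)\Psi(a)=0$.

\emph{Step 3: the identities.}
Keep $e+f=1$. The algebra $e\M e$ is the closed span of projections orthogonal
to $f$, so $\Psi(f)\Psi(e\M e)=0$ by \eqref{eq:proj}. Together with Step~2,
this shows that $\Psi(f)\Psi(eb)=0$ for all $b\in\M$. Hyponormality gives
$\ker\Psi(f)\subseteq\ker\Psi(f)^*$, so also $\Psi(f)^*\Psi(eb)=0$. The same
relations hold with $e$ and $f$ interchanged. Consequently,
\begin{align*}
\Psi(f)\Psi(b)&=\Psi(f)\Psi(fb)=H\Psi(fb),\\
\Psi(f)^*\Psi(b)&=\Psi(f)^*\Psi(fb)=H^*\Psi(fb).
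\end{align*}
Taking linear combinations of projections $f$ and norm limits, and recalling
that $H$ commutes with $\Psi(\M)$, we obtain \eqref{eq:identities} for $\Psi$,
and hence for $\Phi$.

By Lemma~\ref{lem:pi}, $\Phi^{(n)}(x)=\pi^{(n)}(x)(I_n\otimes H)$. Thus
$\|\Phi\|_{\mathrm{cb}}\leq\|H\|\leq\|\Phihat\|=\|\Phi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i), and (i) implies \eqref{eq:test}. Under (i),
Lemmas~\ref{lem:bounded} and~\ref{lem:bidual} show that $\Phi$ is bounded and
that $H\oplus H=\Phihat^{(2)}(1)$ is subnormal. So (i) implies (ii).

Assume (ii). By Theorem~\ref{thm:rigidity}, $\Phihat$ is a weighted
$*$-homomorphism on the unital algebra $\A^{**}$, and its weight is subnormal.
The last assertion of Theorem~\ref{thm:PS} shows that $\Phihat$, and therefore
$\Phi$, completely preserves subnormality. Since $\Phi$ is bounded,
Theorem~\ref{thm:PS} gives (iv). The same theorem shows that (iv) implies
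(iii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:k} and~\ref{thm:one}}

A $k$-hyponormal operator need not have a normal extension, so the commutant
lifting used in \cite{PS} is not available. We construct $R$ directly from the
form \eqref{eq:form}.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Under (iii), $\Phi^{(n)}(x)$ is the restriction of
$(I_n\otimes R)\rho^{(n)}(x)$ to the invariant subspace $\Hh^n$. Thus (ii)
follows from Lemma~\ref{lem:product}. Clearly (ii) implies (i).

Assume (i). By Theorem~\ref{thm:rigidity} and Lemma~\ref{lem:bidual},
$\Psi=\Phihat$ is a weighted $*$-homomorphism on $\M=\A^{**}$ satisfying (i).
Take $\Ee$ and $\pi$ from Lemma~\ref{lem:pi}, and set
\[
\Ff=\Hh\ominus\Ee,\qquad H_0=H|_{\Ee},\qquad V=H|_{\Ff}\colon\Ff\to\Ee,\qquad
\Gg=\overline{\operatorname{span}}\,\pi(\M)V\Ff.
\]
For $\mathbf p=(p_0,\ldots,p_k)\in\Ee^{k+1}$ and
$\mathbf g=(g_1,\ldots,g_k)\in\Gg^k$, put $y_j=H_0p_j+g_j$ and
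\begin{align*}
L\mathbf p&=\sum_{j=1}^k(H_0^*)^{j-1}p_j,\\
F(\mathbf p,\mathbf g)&=\|p_0\|^2+2\re\langle H_0p_0,L\mathbf p\rangle
+\sum_{i,j=1}^k\langle H_0^{j-1}y_i,H_0^{i-1}y_j\rangle.
\end{align*}

\emph{Step 1: an inequality.} We claim that
\begin{equation}\label{eq:F}
\|V^*L\mathbf p\|^2\leq F(\mathbf p,\mathbf g)
\qquad(\mathbf p\in\Ee^{k+1},\ \mathbf g\in\Gg^k).
\end{equation}
By continuity, we may assume that $g_j=\sum_{l=1}^m\Psi(a_l)q_{jl}$ with
$a_l\in\M$ and $q_{jl}\in\Ff$. Let $q_0\in\Ff$ and $\varepsilon>0$. Consider
the self-adjoint matrix
\[
x=E_{00}\otimes1+\varepsilon\sum_{l=1}^m(E_{0l}\otimes a_l+E_{l0}\otimes a_l^*),
\]
its image $Z=\Psi^{(m+1)}(x)$, and the vectors
\[
\xi_0=(p_0+q_0,0,\ldots,0),\qquad
\xi_j=(p_j,\varepsilon^{-1}q_{j1},\ldots,\varepsilon^{-1}q_{jm})
\quad(1\leq j\leq k).
\]
As $\varepsilon\to0$, we have $Z\to H\oplus0$ in norm and
$Z\xi_j\to(y_j,0,\ldots,0)$. Hence $Z^i\xi_j\to(H_0^{i-1}y_j,0,\ldots,0)$ for
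$i,j\geq1$. The coordinates of $Z^j\xi_0$ lie in $\Ee$, which is orthogonal to
every $q_{jl}$. Therefore
\[
\langle Z^j\xi_0,\xi_j\rangle\to\langle H_0^{j-1}(H_0p_0+Vq_0),p_j\rangle
\qquad(j\geq1).
\]
In the limit, $Q_Z(\xi_0,\ldots,\xi_k)\geq0$ becomes
\[
\|q_0\|^2+2\re\langle q_0,V^*L\mathbf p\rangle+F(\mathbf p,\mathbf g)\geq0.
\]
Taking $q_0=-V^*L\mathbf p$ proves \eqref{eq:F}.

\emph{Step 2: an intertwining operator.}
By \eqref{eq:F}, $F$ is a bounded nonnegative quadratic form on
$\Ee^{k+1}\oplus\Gg^k$. The map $L$ has a bounded right inverse, namely
$y\mapsto(0,y,0,\ldots,0)$. A quotient of a Hilbertian seminorm is Hilbertian,
so there is a positive $\Delta\in\B(\Ee)$ such that
\[
\langle y,\Delta y\rangle=\inf\{F(\mathbf p,\mathbf g):
L\mathbf p=y,\ \mathbf g\in\Gg^k\}\qquad(y\in\Ee).
\]
For unitary $u\in\M$, the operator $\pi(u)$ commutes with $H_0$ and $H_0^*$ and
maps $\Gg$ onto itself. So the infimum is unchanged when $y$ is replaced by
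$\pi(u)y$, and $\Delta$ commutes with $\pi(\M)$.

Inequality \eqref{eq:F} says that $VV^*\leq\Delta$. By Douglas's lemma
\cite{Douglas}, $V=\Delta^{1/2}C$ for a contraction $C\colon\Ff\to\Ee$. The
closed subspace $\mathcal D=\{y\in\Ee:\Delta^{1/2}y\in\Gg\}$ reduces $\pi$ and
contains $\ran C$. Thus $G=\Delta^{1/2}P_{\mathcal D}$ commutes with $\pi(\M)$,
and
\[
GC=V,\qquad GG^*\leq\Delta,\qquad\ran G\subseteq\Gg.
\]

\emph{Step 3: the extension.}
On $\Kk=\Ee\oplus\Ee\oplus\Ff$, define
\[
R(p,v,q)=(H_0p+Gv,0,0),\qquad\rho(a)=\pi(a)\oplus\pi(a)\oplus0.
\]
Then $R$ commutes with $\rho(\M)$. For $\xi_j=(p_j,v_j,q_j)$ and $g_j=Gv_j$,
expanding \eqref{eq:form} gives
\begin{align*}
Q_R(\xi_0,\ldots,\xi_k)
&=\|q_0\|^2+\|v_0\|^2+2\re\langle v_0,G^*L\mathbf p\rangle
+F(\mathbf p,\mathbf g)\\
&\geq F(\mathbf p,\mathbf g)-\|G^*L\mathbf p\|^2
\geq F(\mathbf p,\mathbf g)-\langle L\mathbf p,\Delta L\mathbf p\rangle\geq0.
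\end{align*}
So $R$ is $k$-hyponormal. Embed $\Hh=\Ee\oplus\Ff$ into $\Kk$ by the isometry
\[
W(p+q)=\bigl(p,\,Cq,\,(I-C^*C)^{1/2}q\bigr).
\]
Then
$R\rho(a)W(p+q)=(\pi(a)(H_0p+Vq),0,0)=W\Psi(a)(p+q)$.
Restricting $\rho$ to $\A$ proves (iii).
\end{proof}

The next proof uses the correspondence between positive functionals on
$M_m(\M)$ and completely positive maps into $M_m(\C)$. This device is familiar
from the proof of Arveson's extension theorem in \cite[Chapters~6--7]{Paulsen}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i).
By Lemmas~\ref{lem:bounded} and~\ref{lem:bidual}, $\Psi=\Phihat$ satisfies (i)
on $\M=\A^{**}$. We also write $\Psi$ for its entrywise action on rectangular
matrices. We first show that if $a$ has $m$ rows and $b$ has $m$ columns, then
\begin{equation}\label{eq:order}
aa^*\leq b^*b\quad\Longrightarrow\quad\Psi(a)\Psi(a)^*\leq\Psi(b)^*\Psi(b).
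\end{equation}
Appending the block $(b^*b-aa^*)^{1/2}$ to $a$ can only increase
$\Psi(a)\Psi(a)^*$, so we may assume that $aa^*=b^*b=h^2$ with $h\geq0$. Let
$a^*=vh$ and $b=wh$ be the polar decompositions. The matrix
\[
x=\begin{pmatrix}0&a&0\\0&0&vhw^*\\b&0&0\end{pmatrix}
\]
satisfies $x^*x=xx^*=\diag(h^2,vh^2v^*,wh^2w^*)$. The upper left block of the
self-commutator of $\Psi(x)$ gives \eqref{eq:order}.

Let $\Nn\subseteq\Hh$ have a finite orthonormal basis $\xi_1,\ldots,\xi_m$, and
put $\xi=(\xi_i)\in\Hh^m$. For self-adjoint $z\in M_m(\M)$, define
\[
s(z)=\inf\bigl\{\|\Psi(b)\xi\|^2-\|\Psi(a)^*\xi\|^2:\ z\leq b^*b-aa^*\bigr\},
\]
where $a$ and $b$ range over rectangular matrices as above. If $(a,b)$ and
$(a',b')$ are admissible for $z$ and $z'$, then the row $(a\ a')$ and the
column $\binom{b}{b'}$ are admissible for $z+z'$, and the values add. With
\eqref{eq:order}, this shows that $s$ is finite and sublinear. By the
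Hahn--Banach theorem, there is a real-linear functional $\varphi\leq s$. It is
positive, since $s(z)\leq0$ for $z\leq0$, and
\begin{equation}\label{eq:phi}
\|\Psi(a)^*\xi\|^2\leq\varphi(aa^*),\qquad\varphi(b^*b)\leq\|\Psi(b)\xi\|^2.
\end{equation}

Extend $\varphi$ complex-linearly. Define
$\Lambda_{\Nn}\colon\M\to P_{\Nn}\B(\Hh)P_{\Nn}$ by
$\langle\xi_i,\Lambda_{\Nn}(y)\xi_j\rangle=\varphi(E_{ij}\otimes y)$.
Every $\eta\in\Nn^n$ has the form $c\xi$ for a scalar $n\times m$ matrix $c$,
and
\[
\langle\eta,\Lambda_{\Nn}^{(n)}(y)\eta\rangle=\varphi(c^*yc)
\qquad(y\in M_n(\M)).
\]
Hence $\Lambda_{\Nn}$ is completely positive. Taking $a=c^*x$ and $b=xc$ in
\eqref{eq:phi} gives both inequalities of (iii), as quadratic forms on $\Nn^n$.
In particular, $\|\Lambda_{\Nn}\|=\|\Lambda_{\Nn}(1)\|\leq\|H\|^2$. The net
$(\Lambda_{\Nn})$, directed by inclusion, therefore has a cluster point in the
topology of pointwise weak-$*$ convergence. Its restriction to $\A$ satisfies
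(iii).
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

\subsection{Parts (i)--(iii)}
For (i), take $\Phi(\lambda,\mu)=\lambda+\mu$. Its values are scalars, hence
normal, but $\Phi(1,0)\Phi(0,1)\neq0$. Discontinuous linear functionals show
similarly that boundedness is not automatic at the first level. For (ii), take
$\Phi(\lambda,\mu)=(\lambda-\mu)E_{12}$. Here $H=0$ and $\Phi\neq0$, contrary
to the second identity in \eqref{eq:identities}.

For (iii) we use weighted shifts on a directed tree with one branching vertex,
as in \cite{JJS}. Let $\Hh$ have the orthonormal basis $r,u,s_j,t_j$
($j\geq1$). Set
\[
Su=s_1,\quad Ss_j=\sqrt2\,s_{j+1},\qquad
Tr=u,\quad Tu=t_1,\quad Tt_j=\sqrt2\,t_{j+1},
\]
and let $S$ and $T$ vanish on the other basis vectors. Put
$\Phi(\lambda,\mu)=\lambda S+\mu T$. For $Z=X\otimes S+Y\otimes T$ and
$\xi=\sum_v\xi_v\otimes v$,
\begin{align*}
\|Z\xi\|^2&\geq\|Y\xi_u\|^2
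+2\sum_{j\geq1}\bigl(\|X\xi_{s_j}\|^2+\|Y\xi_{t_j}\|^2\bigr),\\
\|Z^*\xi\|^2&=\|Y^*\xi_u\|^2+\|X^*\xi_{s_1}+Y^*\xi_{t_1}\|^2
+2\sum_{j\geq2}\bigl(\|X^*\xi_{s_j}\|^2+\|Y^*\xi_{t_j}\|^2\bigr).
\end{align*}
Thus $Z$ is hyponormal whenever $X$ and $Y$ are. On the closed spans of
$\{r,u,s_j+t_j\}$ and $\{s_j-t_j\}$, the weight $S+T$ acts as the unilateral
shifts with weights $(1,\sqrt2,\sqrt2,\ldots)$ and $(\sqrt2,\sqrt2,\ldots)$.
Both are subnormal, since the squared norms along the orbits of their first
basis vectors are the moments of $\frac12(\delta_0+\delta_2)$ and $\delta_2$.
However, $STr=s_1\neq0$, so \eqref{eq:identities} fails.

\subsection{Part (iv)}
The matrices $[(s+i+j-1)^{-1}]_{i,j=1}^k$, $s=0,1$, are positive definite.
Choose $c>0$ such that each of them dominates $c$ times its diagonal part. Put
\[
\delta=\sqrt{c/k},\qquad\tau=\delta/\sqrt{2n+2},
\]
and fix an integer $d>\tau^{-2}$. Let $f_1,\ldots,f_d$ be the standard basis of
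$\C^d$. We use the Bergman space of the disc of radius $t$, in which the
monomials are orthogonal and $\|z^l\|^2=\gamma_l:=t^{2l}/(l+1)$. The radius $t$
will be chosen below.

Let $\Hh=\bigoplus_{s\geq0}\Hh_s$, where
\[
\Hh_0=\C,\qquad\Hh_1=\C^d\oplus\C^d,\qquad
\Hh_{l+2}=(\C\oplus\C^d)^d\otimes z^l\quad(l\geq0).
\]
Vectors in $\C^m\otimes\Hh_s$ are said to have degree $s$. We write a vector of
degree $1$ as $(p,q)$, with $p=(p_\nu)_{\nu=1}^d$, $p_\nu\in\C^m$, and
$q\in\C^m\otimes\C^d$. Put
\[
B_1(p,q)=\bigl(p_\nu\oplus(\sqrt d\,p_\nu\otimes f_\nu+q)\bigr)_{\nu=1}^d,
\qquad B_0\zeta=B_1\bigl((\tau\zeta)_\nu,0\bigr)\quad(\zeta\in\C^m).
\]
For $x=(X_1,\ldots,X_d)\in M_m(\C^d)$, let
$X=\bigoplus_\nu X_\nu\otimes I_{d+1}$. Define an operator $Z$ that raises
degrees by one by
\[
Z\zeta=\bigl((\tau X_\nu\zeta)_\nu,0\bigr),\qquad
Z(p,q)=\bigl(XB_1(p,q)\bigr)z^0,\qquad Z(yz^l)=(Xy)z^{l+1}.
\]
For $m=1$ this defines a linear map $\Phi\colon\C^d\to\B(\Hh)$, and in general
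$Z=\Phi^{(m)}(x)$.

\emph{Failure at level $d+1$.}
Let $e_0,\ldots,e_d$ be the standard basis of $\C^{d+1}$. Take
$X_\nu=E_{0\nu}+E_{\nu0}$ and $w=(p,q)$, where $p_\nu=e_\nu$ and
$q=-\sqrt d\sum_{l=1}^de_l\otimes f_l$. Then $Zw=(e_0\oplus0)_\nu z^0$ and
$Z^*w=\tau d\,e_0$. So $\|Z^*w\|^2=\tau^2d^2>d=\|Zw\|^2$.

\emph{An estimate at level $n$.}
From now on $m=n$ and $x$ is normal. We claim that for large $t$, independent
of $x$,
\begin{equation}\label{eq:cross}
|\langle Z^lu,w\rangle|\leq\delta\|u\|\,\|Z^lw\|
\end{equation}
whenever $s\in\{0,1\}$, $1\leq l\leq k$, $u$ has degree $s$, and $w$ has degree
$s+l$.

Suppose first that $s+l\geq2$, and write $w=yz^{s+l-2}$. Since
$Z^lu=(X^lB_su)z^{s+l-2}$ and $X$ is normal,
\[
|\langle Z^lu,w\rangle|\leq\gamma_{s+l-2}\|B_s\|\,\|u\|\,\|X^ly\|,\qquad
\|Z^lw\|=\gamma_{s+2l-2}^{1/2}\|X^ly\|.
\]
As $\gamma_{s+l-2}\gamma_{s+2l-2}^{-1/2}=O(t^{s-2})$, we can fix $t$ so that
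\eqref{eq:cross} holds in these cases.

There remains the case $s=0$, $l=1$, $w=(p,q)$. We have
$q\in\C^n\otimes\mathcal L$ for a subspace $\mathcal L\subseteq\C^d$ of
dimension at most $n$. Put $\theta_\nu=\|P_{\mathcal L}f_\nu\|^2$ and
$\kappa_\nu=1+d(1-\theta_\nu)$. Projecting onto $\C^n\otimes\mathcal L^\perp$
removes the terms containing $q$, so
$\|Zw\|^2\geq\sum_\nu\kappa_\nu\|X_\nu p_\nu\|^2$. Since
$\sum_\nu\theta_\nu\leq n$, at most $2n$ indices have $\theta_\nu>1/2$. For the
others, $\kappa_\nu\geq d/2$. Thus $\sum_\nu\kappa_\nu^{-1}\leq2n+2$. By
normality of the $X_\nu$ and the Cauchy--Schwarz inequality,
\[
|\langle Zu,w\rangle|\leq\tau\|u\|\sum_\nu\|X_\nu p_\nu\|
\leq\tau\sqrt{2n+2}\,\|u\|\,\|Zw\|.
\]
This proves \eqref{eq:cross}.

\emph{The operator $Z$ is $k$-hyponormal.}
Because $Z$ raises degrees by one, it suffices to prove
$Q_Z(\xi_0,\ldots,\xi_k)\geq0$ when each $\xi_j$ has degree $s+j$ for one
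integer $s\geq-k$. Vectors of negative degree are understood to be zero. If
$s=-i<0$, then
\[
Q_Z(\xi_0,\ldots,\xi_k)=Q_Z(Z^i\xi_i,\ldots,Z^i\xi_k,0,\ldots,0),
\]
which is the case $s=i$. So we may assume that $s\geq0$. The case $s\geq2$
holds because, on degrees at least $2$, $Z$ is the tensor product of the normal
matrix $X$ and the subnormal operator of multiplication by $z$.

Let $s\in\{0,1\}$, and write $Z\xi_j=y_jz^{s+j-1}$ for $j\geq1$. Normality of
$X$ and the choice of $c$ give
\begin{align*}
\sum_{i,j=1}^k\langle Z^j\xi_i,Z^i\xi_j\rangle
&=\sum_{i,j=1}^k\frac{t^{2(s+i+j-2)}}{s+i+j-1}
\bigl\langle(X^*)^{i-1}y_i,(X^*)^{j-1}y_j\bigr\rangle\\
&\geq c\sum_{j=1}^k\|Z^j\xi_j\|^2.
\end{align*}
Combining this with \eqref{eq:cross}, we conclude that
\begin{align*}
Q_Z(\xi_0,\ldots,\xi_k)
&\geq\|\xi_0\|^2-2\delta\|\xi_0\|\sum_{j=1}^k\|Z^j\xi_j\|
+c\sum_{j=1}^k\|Z^j\xi_j\|^2\\
&=\sum_{j=1}^k\bigl(k^{-1/2}\|\xi_0\|-c^{1/2}\|Z^j\xi_j\|\bigr)^2\geq0.
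\end{align*}
This completes the proof of Proposition~\ref{prop:sharp}.\qed

\end{document}
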